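\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Ent}{Ent}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\begin{document}

\title[The critical threshold for variance-feedback noise]{The Critical Threshold for Variance-Feedback Noise: Large Populations and Mean-Field Classification}
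\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ diffusions in $\R^n$ with attraction $|z|^pz$, $p>0$, whose noise amplitude is the critical power of their empirical variance. Hambly and Nguyen proved that consensus or explosion is decided by an implicit Gibbs average on a sphere. They left open the large-$N$ limit of this criterion and the classification of the mean-field dynamics. We show that one constant $c_\star(n,p)$, determined by the steady state of the granular media equation, governs both problems. For all $n$ and $p$ and all large $N$, the Gibbs criterion changes sign exactly once, at a noise level $c_\star+O(N^{-1/2})$. All mean-field solutions reach consensus if and only if the noise level satisfies $c<c_\star$, and all are global if and only if $c\le c_\star$. Each solution collapses at rate $t^{-2/p}$, converges exponentially to a steady state, or explodes self-similarly. If $p\le2$ or $n\ge C_0p^2\log p$, the sign of $c-c_\star$ selects the alternative for every initial law. For the other pairs $(n,p)$, this last assertion is proved outside a bounded interval of noise levels.
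\end{abstract}
\maketitle

\section{Introduction}

Let $B^0,\dots,B^N$ be independent Brownian motions in $\R^n$ and let $K(z)=|z|^pz$. Hambly and Nguyen \cite{HN} introduced the system
\begin{equation}\label{eq:particle}
 \mathrm dX^i_t=\frac1N\sum_{k=1}^NK(X^k_t-X^i_t)\dd t
 +\kappa(S^N_t)^q\bigl(\rho\dd B^0_t+\sqrt{1-\rho^2}\dd B^i_t\bigr),
 \qquad 1\le i\le N,
\end{equation}
in which $S^N_t$ is the empirical variance of the particles. Consensus means $S^N_t\to0$. Attraction and noise scale in the same way when $q=(p+2)/4$, and this is the case studied here. Throughout, $p>0$, $\kappa>0$, $0\le\rho<1$, the initial variance is positive, and
\[
 r:=p+2,\qquad q=r/4,\qquad c:=n\kappa^2(1-\rho^2),\qquad m:=n(N-1).
\]
We ask at which noise level $c$ consensus gives way to explosion.

\subsection{The centered model, main results and approach}

Put $W(z)=|z|^r/r$, so that $K=\nabla W$. For $\nu\in\cP_r(\R^n)$ let $s(\nu)$ be its variance and set
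\[
 V_\nu:=W*\nu,\qquad D(\nu):=\iint|x-y|^r\,\nu(\mathrm dx)\nu(\mathrm dy).
\]
A \emph{shape} is a centered law in $\cP_r(\R^n)$ with variance one.

We use two results of \cite{HN}. The first is its main theorem. On $H_N=\{y\in(\R^n)^N:\sum_iy^i=0\}$ define
\[
 \cV(y):=\frac1{2N}\sum_{i,j=1}^NW(y^i-y^j),\qquad \Theta_N:=2rN^{p/2}\cV .
\]
Let $\overline\Theta_N(c)$ be the mean of $\Theta_N$ under the probability measure on the unit sphere of $H_N$ with density proportional to $\exp(-\frac{nN}{rc}\Theta_N)$, and let
\begin{equation}\label{eq:Gamma}
 \Gamma_N(c):=\frac{m-2}{nN}\,c-\overline\Theta_N(c).
\end{equation}
By \cite[Theorem 3.5]{HN}, almost surely, \eqref{eq:particle} reaches consensus if $\Gamma_N(c)<0$ and explodes in finite time if $\Gamma_N(c)>0$. If $\Gamma_N(c)=0$ it is global, with $\liminf S^N_t=0$ and $\limsup S^N_t=\infty$. Both terms in \eqref{eq:Gamma} increase with $c$, so the theorem does not say that there is a single transition, or where it lies.

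The second result concerns the mean-field limit. Its conditional law is a random translate of the law $\nu_t$ of the centered equation
\begin{equation}\label{eq:MV}
 \mathrm dY_t=-\nabla V_{\nu_t}(Y_t)\dd t+\sqrt{c/n}\;s_t^{r/4}\dd B_t,\qquad s_t=s(\nu_t).
\end{equation}
For centered $\nu_0\in\cP_r$ with $s_0>0$ there is a unique maximal solution, on an interval $[0,T_\star)$. Its variance stays positive, its $r$-th moment is locally bounded, and it can be continued while that moment is bounded \cite[Lemmas 4.10, 4.11, Theorem 4.12]{HN}. In the time $\tau=\int_0^ts_u^{p/2}\dd u$, the variable $U_\tau=Y_t/\sqrt{s_t}$ and its law $\tilde\nu_\tau$ satisfy \cite[Theorem 4.5]{HN}
\begin{equation}\label{eq:shape}
 \mathrm dU_\tau=\bigl(\lambda_\tau U_\tau-\nabla V_{\tilde\nu_\tau}(U_\tau)\bigr)\dd\tau+\sqrt{c/n}\dd B_\tau,
 \qquad \lambda_\tau=\frac{D(\tilde\nu_\tau)-c}2,\qquad
 \frac{\mathrm d\log s}{\mathrm d\tau}=-2\lambda_\tau .
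\end{equation}

The threshold is defined as follows. There is exactly one centered probability density $g$ with $g=Z^{-1}e^{-V_g}$, where $Z$ always denotes a normalizing constant. Set
\begin{equation}\label{eq:cstar}
 s_\star:=s(g),\qquad c_\star:=2n\,s_\star^{-r/2}.
\end{equation}
Our first result, Theorem~\ref{thm:particle}, holds for all $n\ge1$ and $p>0$. For large $N$, the function $\Gamma_N$ changes sign exactly once, at a point
\[
 c_N^\star=c_\star+O(N^{-1/2}).
\]
This settles the convergence of the Gibbs-averaged thresholds, posed in \cite[Section 1.1 and Remark 3.8]{HN}. The limit is strictly larger than the constant $\mathcal A:=\inf\{D(\nu):\nu\text{ a shape}\}$ below which consensus is proved there.

Our second result, Theorem~\ref{thm:mf}, classifies the solutions of \eqref{eq:MV} and shows that $c_\star$ is also the exact mean-field threshold, again for all $n$ and $p$. In \cite{HN}, explosion at critical homogeneity was obtained only under a hypothesis on the long-time behavior of \eqref{eq:shape}. Above the threshold, the outcome is independent of the initial law under the condition
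\begin{equation}\label{eq:U}
 p\le2,\qquad\text{or}\qquad n\ge C_0\,p^2\log p,\qquad\text{or}\qquad
 c\ge\bar c:=2^{r/2}(1+p/n)^{p/2},
\end{equation}
where $C_0$ is an absolute constant. Table~\ref{tab} collects the conclusions.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{@{}p{0.09\textwidth}p{0.2\textwidth}p{0.62\textwidth}@{}}
\toprule
Noise & Large $N$, threshold $c_N^\star$ & Mean field, threshold $c_\star$\\
\midrule
Below & Consensus & Consensus for all data, with $s_t\asymp t^{-2/p}$.\\
Equal & Scale recurrence & Exponential convergence to a dilate of $g$, or consensus. Under \eqref{eq:U}, always the former.\\
Above & Explosion & Self-similar explosion, or consensus. Explosion from an explicit open set of data, and from all data under \eqref{eq:U}.\\
\bottomrule
\end{tabular}
\caption{The critical line $q=(p+2)/4$ with $p>0$.}\label{tab}
\end{table}

We have not been able to remove \eqref{eq:U}. The case left open is stated in Remark~\ref{rem:open}.

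For the particle system, the starting point is that $\Gamma_N$ is a positive multiple of the logarithmic derivative of the density of $|y|^2$ under the log-concave measure $e^{-\cV}\mathrm dy$. We must therefore show that this density is unimodal. A transport inequality confines its critical points to a window of the size of the fluctuations of $|y|$. In that window the norm is almost affine along optimal transport segments, and displacement convexity gives strict log-concavity. For the mean-field equation, free-energy dissipation reduces the problem to stationary shapes, and a synchronous coupling with a dilate of $g$ determines the sign of their multiplier.

\subsection{Literature overview}

With constant noise, \eqref{eq:MV} is the granular media equation. Its steady state and convergence to equilibrium are classical \cite{BCCP,BGG,CMV,McCann}, and so is its analysis by synchronous coupling \cite{CGM,Malrieu}. We borrow these tools. Here the normalization adds the drift $\lambda_\tau x$, which is repulsive when $\lambda_\tau>0$, and convexity is lost.

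Wasserstein gradient flows with a moment constraint are studied in \cite{CG,ENS} and, for mean-field energies, in \cite{AA}. The convergence results of \cite{AA} assume convexity on the constraint set, a logarithmic Sobolev inequality or a contraction condition. No such hypothesis is made here. The flat convexity used for $p\le2$ is due to Lopes \cite{Lopes}. Lemma~\ref{lem:transport} is a variant of the HWI argument of Otto and Villani \cite{OV}, and Lemma~\ref{lem:concave} adapts McCann's proof of the Brunn--Minkowski inequality \cite{McCann}. The free energy in Section~\ref{sec:mf} is that of \cite[Theorem 4.5]{HN}, where its dissipation is computed under additional regularity assumptions.

\subsection{Outline}
Section~\ref{sec:structure} contains the convexity estimates and constructs $g$. Section~\ref{sec:particle} treats the particle threshold. Section~\ref{sec:mf} studies the shape flow and its stationary points, and Section~\ref{sec:long} deduces the mean-field classification.

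\section{Dissipation estimates and the critical profile}\label{sec:structure}

Primes on random variables denote an independent copy of all the variables involved. For centered $\nu$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
 V_\nu\ge W,\qquad \int|x|^r\dd\nu\le D(\nu),\qquad D(\nu)\ge(2s(\nu))^{r/2}.
\end{equation}
For $a,b\in\R^n$ and some $k_p>0$ we have
\begin{align}
 (K(a)-K(b))\cdot(a-b)&\ge\tfrac12(|a|^p+|b|^p)|a-b|^2,\label{eq:mono}\\
 \tfrac12W(a)+\tfrac12W(b)-W\bigl(\tfrac{a+b}2\bigr)&\ge k_p|a|^p|a-b|^2.\label{eq:mid}
\end{align}
The two sides of \eqref{eq:mono} differ by $\frac12(|a|^p-|b|^p)(|a|^2-|b|^2)\ge0$. For \eqref{eq:mid}, apply \eqref{eq:mono} to the points $\frac{a+b}2\pm t\frac{a-b}2$ and integrate in $t$. When $\frac12\le t\le1$, one of these points has norm at least $|a|/2$.

The weight $|a|^p$ vanishes at the origin, but it is coercive on average. Let $\gap(\nu)$ be the largest $\gamma\ge0$ such that
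\[
 \tfrac12\E|X-X'|^p|\xi-\xi'|^2\ge\gamma\,\E|\xi|^2
\]
for all pairs $(X,\xi)$ with $X\sim\nu$ and $\xi\in L^r$ centered and $\R^n$-valued.

\begin{lemma}\label{lem:gap}
\begin{enumerate}
\item If $\nu$ gives mass at least $\e$ to each of three sets at mutual distances at least $2$, then $\gap(\nu)\ge\e/4$. In particular, a law with a positive density has a positive gap.
\item If $p\ge2$, $\nu$ is a shape, and $(X,\xi)$ is as above with $w=\E|\xi|^2>0$, then
\begin{equation}\label{eq:gap2}
 \tfrac12\E|X-X'|^p|\xi-\xi'|^2\ge w\bigl(1+w^{-1}\E|X|^2|\xi|^2\bigr)^{p/2}.
\end{equation}
In particular, $\gap(\nu)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Any two points are both at distance at least $1$ from one of the three sets. With a third copy $(X'',\xi'')$, this gives
\[
 2\e\E|\xi|^2\le\E\bigl[\min(|X-X''|,|X'-X''|)^p|\xi-\xi'|^2\bigr]\le4\,\E|X-X''|^p|\xi-\xi''|^2,
\]
where we used $|\xi-\xi'|^2\le2|\xi-\xi''|^2+2|\xi'-\xi''|^2$.

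(ii) Expanding the squares,
\[
 \tfrac12\E|X-X'|^2|\xi-\xi'|^2=w+\E|X|^2|\xi|^2+2\|\E X\otimes\xi\|_{\rm HS}^2 .
\]
Now apply Jensen's inequality with the probability density $|\xi-\xi'|^2/(2w)$.
\end{proof}

We shall compare centered solutions of
\begin{equation}\label{eq:general}
 \mathrm dU=\bigl(\lambda_\tau U-\nabla V_{\Law(U)}(U)\bigr)\dd\tau+\sigma\dd B,
\end{equation}
where $\lambda$ is deterministic, and $\lambda$ and the $r$-th moment are locally bounded. Once the law is known the drift is locally Lipschitz in space, so two solutions can be driven by one Brownian motion from any coupling of their initial laws. A centered density $f\propto\exp(-\frac2{\sigma^2}(V_f-\frac\lambda2|x|^2))$ is invariant for its Langevin diffusion. It therefore gives a stationary solution with constant multiplier $\lambda$.

\begin{lemma}\label{lem:coupling}
Let $U,\hat U$ solve \eqref{eq:general} with the same $\sigma$ and $B$, with multipliers $\lambda,\hat\lambda$ and variances $s,\hat s$. Put $w=\E|U-\hat U|^2$, $a=U-U'$ and $b=\hat U-\hat U'$. Then, almost everywhere,
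\begin{equation}\label{eq:coupling}
 \dot w\le-\tfrac12\E(|a|^p+|b|^p)|a-b|^2+(\lambda+\hat\lambda)w+(\lambda-\hat\lambda)(s-\hat s).
\end{equation}
The first term on the right is at most $-(\gap(\Law U)+\gap(\Law\hat U))\,w$.
\end{lemma}

\begin{proof}
The difference $\xi=U-\hat U$ has no martingale part. Since $K$ is odd,
\[
 \dot w=-\E(K(a)-K(b))\cdot(a-b)+2\E(\lambda U-\hat\lambda\hat U)\cdot\xi .
\]
Use \eqref{eq:mono} together with $2\E U\cdot\xi=w+s-\hat s$ and $-2\E\hat U\cdot\xi=w-s+\hat s$. The last assertion follows from $a-b=\xi-\xi'$.
\end{proof}

The first part of the next proposition is classical \cite{CMV,McCann}.

\begin{proposition}\label{prop:g}
There is a unique centered density $g\in\cP_r$ with $g=Z^{-1}e^{-V_g}$. Its dilate $g_\star$ of unit variance satisfies
\[
 \mathcal A<c_\star=D(g_\star)<D\bigl(\mathcal N(0,n^{-1}\mathrm{Id})\bigr).
\]
\end{proposition}

\begin{proof}
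Minimize $D(f)/(2r)+\int f\log f$ over centered densities. By \eqref{eq:jensen} and the Gaussian lower bound for $\int f\log f$, a minimizing sequence has bounded $r$-th moments. Lower semicontinuity gives a minimizer $g$, and by translation invariance it is a minimizer among all densities. Perturbing to $(1-\e)g+\e f$ shows that $g$ minimizes $\int V_gf+\int f\log f$, so $g=Z^{-1}e^{-V_g}$. Two centered solutions of this equation coincide, because Lemma~\ref{lem:coupling} with $\lambda=\hat\lambda=0$ gives $w\to0$.

Integration by parts gives $n=\int x\cdot\nabla V_g\,g=D(g)/2$, hence $D(g_\star)=c_\star$. The Gaussian with variance $s_\star$ differs from $g\le Z^{-1}e^{-W}$ and has strictly smaller $\int f\log f$. By minimality it has larger $D$. Finally, if $g_\star$ minimized $D/s^{r/2}$, variations $x\mapsto x+\e\phi(x)$ would give $\nabla V_{g_\star}(x)=\frac12c_\star x$ on $\R^n$. This contradicts $V_{g_\star}\ge W$.
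\end{proof}

For example, when $p=2$ the number $s_\star$ is the unique $s>0$ that equals the variance of the density proportional to $\exp(-\frac14|x|^4-\frac{n+2}{2n}s|x|^2)$, and $4(1+1/n)<c_\star<4(1+2/n)$.

\section{Finite-particle system: the critical threshold}\label{sec:particle}

\begin{theorem}\label{thm:particle}
Let $n\ge1$ and $p>0$. There are $N_0,C<\infty$ such that, for $N\ge N_0$, the function $\Gamma_N$ has exactly one zero $c_N^\star\in(0,\infty)$, and
\[
 |c_N^\star-c_\star|\le CN^{-1/2}.
\]
From every configuration with positive variance, almost surely, the system \eqref{eq:particle} reaches consensus if $c<c_N^\star$, is global with $\liminf S_t^N=0$ and $\limsup S_t^N=\infty$ if $c=c_N^\star$, and explodes in finite time if $c>c_N^\star$.
\end{theorem}

In this section $N$ is large, and constants depend only on $n$ and $p$ unless stated otherwise. Let $\mathrm du$ be the uniform probability on the unit sphere of $H_N$ and define
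\[
 \mu_N:=Z^{-1}e^{-\cV(y)}\dd y\quad\text{on }H_N,\qquad
 \Phi_N(R):=R^{m-2}\int e^{-R^r\cV(u)}\dd u .
\]
Under $\mu_N$, the norm $|y|$ has density proportional to $R\,\Phi_N(R)$. The function $\Phi_N$ tends to zero at $0$ and at $\infty$.

\begin{lemma}\label{lem:radial}
If $R=\sqrt N(2n/c)^{1/r}$, then
\begin{equation}\label{eq:sign}
 R\,(\log\Phi_N)'(R)=\frac{nN}{c}\,\Gamma_N(c).
\end{equation}
Every critical point $R_0$ of $\Phi_N$ satisfies $C^{-1}\sqrt N\le R_0\le C\sqrt N$ and
\begin{equation}\label{eq:lower}
 \Phi_N(R)\ge e^{-C(R-R_0)^2}\Phi_N(R_0)\qquad\text{for }|R-R_0|\le R_0/2 .
\end{equation}
\end{lemma}

\begin{proof}
For this $R$ we have $R^r\cV=\frac{nN}{rc}\Theta_N$, and \eqref{eq:sign} follows by differentiation.

On the sphere, $\Theta_N(u)$ is the value of $D$ at the empirical law of $\sqrt Nu$, so $\Theta_N\ge2^{r/2}$. The Gibbs weight decreases in $\Theta_N$, so $\overline\Theta_N(c)\le\int\Theta_N\dd u$. If $y$ is a standard Gaussian vector in $H_N$, polar coordinates and Jensen's inequality give
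\[
 (m/N)^{r/2}\int\Theta_N\dd u\le N^{-2}\sum_{i,j}\E|y^i-y^j|^r\le C .
\]
Hence the zeros of $\Gamma_N$ lie in a fixed compact subset of $(0,\infty)$, which gives the bounds on $R_0$.

Let $\Pi\propto e^{-R_0^r\cV(u)}\mathrm du$ and $\overline\cV=\int\cV\dd\Pi$. Criticality means $rR_0^r\overline\cV=m-2$. Therefore
\begin{equation}\label{eq:laplace}
 \frac{\Phi_N(R)}{\Phi_N(R_0)}=e^{(m-2)h(R/R_0)}\int e^{-(R^r-R_0^r)(\cV-\overline\cV)}\dd\Pi,
 \qquad h(t):=\log t-\frac{t^r-1}r .
\end{equation}
The integral is at least one by Jensen's inequality. Since $h(1)=h'(1)=0$ and $m\le CR_0^2$, we obtain \eqref{eq:lower}.
\end{proof}

We next compare $\mu_N$ with independent particles. Let $X^1,\dots,X^N$ be i.i.d.\ with law $g$, let $P$ be the orthogonal projection onto $H_N$, and let $\pi_N=\Law(PX)$. With $R_\star:=\sqrt{Ns_\star}$,
\begin{equation}\label{eq:iid}
 \E(|PX|-R_\star)^2\le R_\star^{-2}\,\E(|PX|^2-R_\star^2)^2\le C .
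\end{equation}
Write $\gap(y)$ for the gap of the empirical law of $y\in H_N$. Summing \eqref{eq:mono} and \eqref{eq:mid} over pairs gives, for $y,z\in H_N$,
\begin{align}
 (\nabla\cV(y)-\nabla\cV(z))\cdot(y-z)&\ge\tfrac12\gap(y)|y-z|^2,\label{eq:Vmono}\\
 \tfrac12\cV(y)+\tfrac12\cV(z)-\cV\bigl(\tfrac{y+z}2\bigr)&\ge k_p\gap(y)|y-z|^2.\label{eq:Vmid}
\end{align}

We use displacement convexity in two standard forms \cite{McCann}, \cite[Chapters 9 and 10]{AGS}. Let $(Y_0,Y_1)$ be the $\cW_2$-optimal coupling of two densities $\eta_0,\eta_1$. The value of $\int\eta\log\eta$ at the law of $(Y_0+Y_1)/2$ is at most the average of its values at $\eta_0$ and $\eta_1$. If both densities have finite Fisher information, then
\begin{equation}\label{eq:entmono}
 \E\bigl(\nabla\log\eta_0(Y_0)-\nabla\log\eta_1(Y_1)\bigr)\cdot(Y_0-Y_1)\ge0 .
\end{equation}
Set $\cI(\eta):=\int|\nabla\log(\eta/\mu_N)|^2\dd\eta$.

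\begin{lemma}\label{lem:transport}
There is $\gamma_0>0$ with the following property. Let $\eta=\mu_N$, or let $\eta=Z^{-1}\chi(|y|)^2\mu_N$ with $\chi\in C_c^\infty((0,A\sqrt N))$. Then, with $C$ depending also on $A$,
\[
 \cW_2^2(\eta,\pi_N)\le C(1+\cI(\eta)),\qquad
 \eta\{\gap<\gamma_0\}\le\frac{C(1+\cI(\eta))}N .
\]
\end{lemma}

\begin{proof}
Put $\Xi^i=N^{-1}\sum_jK(X^i-X^j)-\nabla V_g(X^i)$. The score of a marginal is the conditional expectation of the projected score, so
\[
 \nabla\log(\pi_N/\mu_N)(PX)=\E[P\,\Xi\mid PX].
\]
Given $X^i$, the variables $K(X^i-X^j)$, $j\ne i$, are independent with mean $\nabla V_g(X^i)$. All moments of $g$ are finite, so $\E|\Xi^i|^2\le C/N$ and $\cI(\pi_N)\le C$.

Fix three balls at mutual distances at least $4$, each of $g$-mass at least $4\e>0$. Call $y\in H_N$ \emph{good} if, after a translation, each ball contains at least $2\e N$ of its points. By Hoeffding's inequality, $PX$ is good except with probability $Ce^{-N/C}$. If $y$ is good and $|z-y|^2\le\e N$, then at most $\e N$ points move by more than $1$. Lemma~\ref{lem:gap}(i), applied to the balls enlarged by $1$, gives $\gap(z)\ge\gamma_0:=\e/4$.

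Let $(Y_0,Y_1)$ be the optimal coupling of $\pi_N$ and $\eta$, and let $w=\E|Y_0-Y_1|^2$. By \eqref{eq:Vmono}, \eqref{eq:entmono} and Cauchy--Schwarz,
\[
 \tfrac12\gamma_0\,\E\bigl[|Y_0-Y_1|^2;\,Y_0\text{ good}\bigr]\le\bigl(\cI(\pi_N)^{1/2}+\cI(\eta)^{1/2}\bigr)\sqrt w .
\]
Both laws have fourth moment at most $CN^2$. For $\mu_N$ this holds because $\cV$ has the Gamma$(m/r)$ distribution, by homogeneity, and $\cV(y)\ge\frac N{2r}(2|y|^2/N)^{r/2}$. So the event that $Y_0$ is not good contributes at most $CNe^{-N/C}$ to $w$. This proves the first bound. The second follows from $\PP(|Y_0-Y_1|^2>\e N)\le w/(\e N)$.
\end{proof}

\begin{lemma}\label{lem:local}
Every critical point $R_0$ of $\Phi_N$ satisfies $|R_0-R_\star|\le C$.
\end{lemma}

\begin{proof}
Let $R_1$ maximize $\Phi_N$ on $[R_0,\infty)$. It is a critical point, whether or not $R_1=R_0$. By \eqref{eq:lower},
\[
 e^{-C}\Phi_N(R_1)\le\Phi_N\le\Phi_N(R_1)\qquad\text{on }[R_1,R_1+1].
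\]
Fix a nonzero $\chi\in C_c^\infty((0,1))$ and let $\eta=Z^{-1}\chi(|y|-R_1)^2\mu_N$. The two-sided bound gives
\[
 \cI(\eta)=\frac{4\int\chi'(R-R_1)^2R\,\Phi_N(R)\dd R}{\int\chi(R-R_1)^2R\,\Phi_N(R)\dd R}\le C .
\]
Thus $\cW_2(\eta,\pi_N)\le C$. Since the norm is $1$-Lipschitz, \eqref{eq:iid} yields $|R_1-R_\star|\le C$, and so $R_0\le R_\star+C$. The same argument with a maximizer on $(0,R_0]$, and the unit interval to its left, gives $R_0\ge R_\star-C$.
\end{proof}

\begin{lemma}\label{lem:concave}
For each $L>0$ and all sufficiently large $N$, $(\log\Phi_N)''<0$ on $[R_\star-L,R_\star+L]$.
\end{lemma}

\begin{proof}
Let $R_N$ be a global maximizer of $\Phi_N$ and put $F_N(x)=\Phi_N(R_N+x)/\Phi_N(R_N)$. By Lemma~\ref{lem:local}, it suffices to show that every subsequence has a further subsequence along which $\log F_N$ converges in $C^2_{\rm loc}(\R)$ to a function with negative second derivative.

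We first prove compactness. Write \eqref{eq:laplace}, with $R_0=R_N$, as
\[
 F_N(x)=e^{(m-2)h(1+x/R_N)}\Lambda_N(z_N(x)),\qquad
 \Lambda_N(z):=\int e^{-zrR_N^{r-1}(\cV-\overline\cV)}\dd\Pi,
\]
where $z_N(x)=((R_N+x)^r-R_N^r)/(rR_N^{r-1})$. On each fixed complex disc, $z_N(x)\to x$ uniformly, and the first factor is holomorphic with modulus bounded above and below. For real $x$ we have $F_N\le1$, so $\Lambda_N$ is bounded on bounded real intervals, uniformly in $N$. Since $|\Lambda_N(z)|\le\Lambda_N(\operatorname{Re}z)$, the functions $F_N$ are uniformly bounded on each disc. By Montel's theorem a subsequence converges locally uniformly with all derivatives. By \eqref{eq:lower} the limit is positive on $\R$.

Under $\mu_N$, the variable $\zeta(y)=|y|-R_N$ has density $a_N(1+x/R_N)F_N(x)$ for some $a_N>0$. It is tight, by Lemma~\ref{lem:transport} with $\eta=\mu_N$ and \eqref{eq:iid}. Hence $a_N$ is bounded above and below. Along a further subsequence the densities converge locally uniformly to $e^G$, where $G$ is smooth and differs from $\lim\log F_N$ by a constant.

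It remains to bound $G''$. Fix $x_0<x_1$, $0<\delta<x_1-x_0$, and a nonzero $\chi\in C_c^\infty((0,\delta))$ with $0\le\chi\le1$. For $i=0,1$ set
\[
 \eta_i=Z_i^{-1}\chi(\zeta-x_i)^2\mu_N,\qquad
 Z_i\longrightarrow\int\chi(x-x_i)^2e^{G(x)}\dd x .
\]
The relative entropies satisfy $\Ent(\eta_i|\mu_N)\le-\log Z_i$, and $\cI(\eta_i)$ is bounded in $N$. Let $(Y_0,Y_1)$ be the optimal coupling of $\eta_0,\eta_1$, and let $\eta$ be the law of $Y=(Y_0+Y_1)/2$. By Lemma~\ref{lem:transport}, $\E|Y_0-Y_1|^2$ is bounded in $N$ and $\PP(\gap(Y_0)\ge\gamma_0)\to1$. Moreover $|Y_0-Y_1|\ge x_1-x_0-\delta$. Displacement convexity and \eqref{eq:Vmid} give
\begin{equation}\label{eq:entupper}
 \Ent(\eta|\mu_N)\le-\tfrac12\log(Z_0Z_1)-k_p\gamma_0(x_1-x_0-\delta)^2+o(1).
\end{equation}

On the other hand, the parallelogram law yields
\[
 0\le\frac{|Y_0|+|Y_1|}2-|Y|\le\frac{|Y_0-Y_1|^2}{2(|Y_0|+|Y_1|)}\longrightarrow0\qquad\text{in probability}.
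\]
Let $\bar x=(x_0+x_1)/2$. For every $\e>0$, the set $E=\{\bar x-\e\le\zeta\le\bar x+\delta\}$ therefore has $\eta(E)\to1$. Relative entropy decreases on passing to the partition $\{E,E^c\}$, so
\[
 \liminf\Ent(\eta|\mu_N)\ge-\log\int_{\bar x-\e}^{\bar x+\delta}e^G .
\]
Combine this with \eqref{eq:entupper}. Let $\e\to0$, then $\chi\uparrow\mathbf 1_{(0,\delta)}$, and finally $\delta\to0$. We obtain
\[
 G(\bar x)\ge\tfrac12G(x_0)+\tfrac12G(x_1)+k_p\gamma_0(x_1-x_0)^2 ,
\]
and hence $G''\le-8k_p\gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:particle}]
By Lemmas~\ref{lem:local} and~\ref{lem:concave}, for large $N$ the function $\Phi_N$ has exactly one critical point $R_N$, and $|R_N-R_\star|\le C$. Its derivative is positive before $R_N$ and negative after. By \eqref{eq:sign}, $\Gamma_N(c)$ has the sign of $c-c_N^\star$, where $c_N^\star=2n(R_N^2/N)^{-r/2}$. Since $R_N^2/N=s_\star+O(N^{-1/2})$, the estimate follows from \eqref{eq:cstar}. The three alternatives are then those of \cite[Theorem 3.5]{HN}.
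\end{proof}

\begin{remark}
We do not claim that the rate $N^{-1/2}$ is optimal. For $p=0$ the explicit threshold in \cite[Theorem 7.7]{HN} converges at rate $N^{-1}$. Our argument also does not decide whether $\Gamma_N$ can have several zeros when $N<N_0$.
\end{remark}

\section{Mean-field shape dynamics}\label{sec:mf}

Fix $c>0$ and put $\sigma^2=c/n$. For a shape $\nu$ write $\lambda(\nu)=(D(\nu)-c)/2$. A shape is \emph{stationary} if its density satisfies
\begin{equation}\label{eq:stationary}
 f=Z^{-1}\exp\Bigl(-\frac{2n}c\Bigl(V_f-\frac\lambda2|x|^2\Bigr)\Bigr)
\end{equation}
for some $\lambda\in\R$. The identity $\int x\cdot\nabla f=-n$ then forces $\lambda=\lambda(f)$.

\begin{proposition}\label{prop:limit}
Every solution of \eqref{eq:shape} obtained from \eqref{eq:MV} exists for all $\tau\ge0$, and each of its moments is bounded on $[1,\infty)$. The set $\Omega$ of $\cW_2$-limit points of $\tilde\nu_\tau$ as $\tau\to\infty$ is nonempty, compact and connected, and consists of stationary shapes.
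\end{proposition}

\begin{proof}
Let $[0,\tau_\infty)$ be the range of the clock and let $b_\tau(x)=\lambda_\tau x-\nabla V_{\tilde\nu_\tau}(x)$. Suppose that $D(\tilde\nu_\tau)\le M$ on an interval starting at $\tau_0$. Convexity gives $x\cdot\nabla V_\nu(x)\ge V_\nu(x)-V_\nu(0)$, so by \eqref{eq:jensen}
\[
 x\cdot b_\tau(x)\le\frac Mr+\frac M2|x|^2-\frac{|x|^r}r,\qquad |b_\tau(x)|\le C_M(1+|x|^{p+1}).
\]
Start the diffusion with drift $b$ from a point at time $\tau_0$. By It\^o's formula and Jensen's inequality, its moment $y(\tau)$ of order $k\ge2$ satisfies $\dot y\le C-C^{-1}y^{1+p/k}$. The resulting bound is independent of the starting point, so on this interval
\begin{equation}\label{eq:moments}
 \E|U_\tau|^k\le C_{k,M}\bigl(1+(\tau-\tau_0)^{-k/p}\bigr).
\end{equation}
In particular, all moments and $\E|b_\tau(U_\tau)|^2$ are locally bounded on $(0,\tau_\infty)$.

By Girsanov's theorem, $\tilde\nu_\tau$ has finite relative entropy with respect to $\tilde\nu_{\tau/2}*\mathcal N(0,\frac12\sigma^2\tau\,\mathrm{Id})$, which has a bounded density. Hence $\tilde\nu_\tau$ has a density $f_\tau$ of finite entropy for $\tau>0$. A probability solution of a Fokker--Planck equation with constant diffusion, bounded second moments, finite initial entropy and drift in $L^2(f_\tau\dd x\dd\tau)$ has Fisher information locally integrable in time \cite[Section 7.4]{BKRS}. Thus
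\[
 v_\tau:=b_\tau-\tfrac{\sigma^2}2\nabla\log f_\tau
\]
is square integrable on compact time intervals, and $\partial_\tau f+\nabla\cdot(vf)=0$. It follows that
\[
 \cW_2(f_{\tau_0},f_{\tau_1})\le\int_{\tau_0}^{\tau_1}\|v_\tau\|_{L^2(f_\tau)}\dd\tau,
\]
and that $\int f\log f$ is locally absolutely continuous with derivative $\int v\cdot\nabla f$ \cite[Theorem 8.3.1, Sections 10.1.2 and 10.4.3]{AGS}. It\^o's formula gives $\frac{\mathrm d}{\mathrm d\tau}D(f)=2r\int\nabla V_f\cdot v\,f$. Also $\int x\cdot v\,f=\lambda-D(f)/2+c/2=0$. Therefore
\begin{equation}\label{eq:dissipation}
 \frac{\mathrm d}{\mathrm d\tau}\Bigl(\frac{D(f)}{2r}+\frac{\sigma^2}2\int f\log f\Bigr)
 =\int(\lambda x-v)\cdot v\,f=-\int|v|^2f .
\end{equation}

At unit variance $\int f\log f$ is bounded below. So \eqref{eq:dissipation} bounds $D(\tilde\nu_\tau)$, and hence $\lambda_\tau$, on $[0,\tau_\infty)$. If $\tau_\infty$ were finite, then $s$ would be bounded above and below. This would give $T_\star=\int_0^{\tau_\infty}s^{-p/2}\dd\tau<\infty$ with bounded $r$-th moment, contradicting maximality. Thus $\tau_\infty=\infty$, and \eqref{eq:moments} gives the uniform moment bounds. The path is continuous and precompact in $\cW_2$ on $[1,\infty)$, so $\Omega$ is nonempty, compact and connected.

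Let $\tilde\nu_{\tau_j}\to\nu$ with $\tau_j\to\infty$. By \eqref{eq:dissipation}, $\int_1^\infty\|v_\tau\|^2_{L^2(f_\tau)}\dd\tau<\infty$. We can therefore choose $t_j\in[\tau_j,\tau_j+1]$ with $\|v_{t_j}\|_{L^2(f_{t_j})}\to0$, and then $\tilde\nu_{t_j}\to\nu$ as well. The moment bounds give $b_{t_j}\to b:=\lambda(\nu)x-\nabla V_\nu$ locally uniformly. Passing to the limit in $v f=bf-\frac{\sigma^2}2\nabla f$ yields $\frac{\sigma^2}2\nabla\nu=b\,\nu$ in distributions. This is \eqref{eq:stationary}.
\end{proof}

The next lemma is where $c_\star$ enters the dynamics. It uses no convexity of the constrained free energy.

\begin{lemma}\label{lem:sign}
\begin{enumerate}
\item If $c<c_\star$, every stationary shape has $\lambda(f)>0$.
\item If $c>c_\star$ and
\begin{equation}\label{eq:basin}
 \cW_2^2(\tilde\nu_0,g_\star)<2\bigl(1-(c_\star/c)^{1/r}\bigr),
\end{equation}
then $\Omega$ contains a shape with $\lambda(f)<0$.
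\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha=(c/c_\star)^{1/r}$. By homogeneity, the dilate $\hat g$ of $g$ with variance $\alpha^2$ satisfies $\hat g\propto\exp(-\frac{2n}cV_{\hat g})$. It gives a stationary solution $\hat U$ of \eqref{eq:general} with $\hat\lambda=0$. Couple it synchronously with a solution $U$ of \eqref{eq:shape}, choosing $(U_0,\hat U_0/\alpha)$ to be an optimal coupling. Put
\[
 z:=w+1-\alpha^2=2(1-\E U\cdot\hat U),\qquad\gamma:=\gap(\hat g)>0 .
\]
Cauchy--Schwarz gives $w\ge(1-\alpha)^2$ and $z\ge2(1-\alpha)$. By Lemma~\ref{lem:coupling},
\begin{equation}\label{eq:z}
 \dot z\le\lambda_\tau z-\gamma(1-\alpha)^2 .
\end{equation}

(i) Here $\alpha<1$, so $z>0$. If $U$ were stationary with $\lambda\le0$, then \eqref{eq:z} would force $z\to-\infty$.

(ii) Condition \eqref{eq:basin} says that $z_0<0$. By \eqref{eq:z}, $y=-z$ stays positive. Since $y\le2(\alpha-1)$,
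\[
 \frac{\mathrm d}{\mathrm d\tau}\log y\ge\lambda_\tau+\tfrac12\gamma(\alpha-1).
\]
As $\log y$ is bounded above, $\liminf\lambda_\tau<0$. The moment bounds make $\lambda(\cdot)$ continuous on the closure of $\{\tilde\nu_\tau:\tau\ge1\}$, which proves the claim.
\end{proof}

\begin{proposition}\label{prop:stationary}
\begin{enumerate}
\item If $c\ge c_\star$, exactly one stationary shape $f_c$ has $\lambda(f_c)\le0$. We have $f_{c_\star}=g_\star$, and $\lambda(f_c)<0$ for $c>c_\star$. Any other stationary shape $f$ satisfies
\begin{equation}\label{eq:isolated}
 \lambda(f)\ge\gap(f)+\gap(f_c).
\end{equation}
\item If $p\le2$, there is exactly one stationary shape for every $c>0$.
\item There is an absolute constant $C_0$ such that, if $c\ge c_\star$ and \eqref{eq:U} holds, $f_c$ is the only stationary shape.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $c=c_\star$, the shape $g_\star$ is stationary with $\lambda=0$. For $c>c_\star$, Lemma~\ref{lem:sign}(ii) with $\tilde\nu_0=g_\star$ produces a stationary shape with $\lambda<0$. Call this shape $f_c$, and couple it synchronously with a different stationary shape $f$. The variances are equal, so \eqref{eq:coupling} gives
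\[
 \dot w\le\bigl(\lambda(f)-\gap(f)-\gap(f_c)\bigr)w .
\]
Since $w\ge\cW_2^2(f,f_c)>0$ at all times, \eqref{eq:isolated} follows, and with it the uniqueness of $f_c$.

(ii) Existence follows from Proposition~\ref{prop:limit}. If $f_1,f_2$ are stationary, then $\delta=f_1-f_2$ annihilates $1$, $x$ and $|x|^2$. By \eqref{eq:stationary},
\[
 \frac c{2n}\int(f_1-f_2)\log\frac{f_1}{f_2}=-\iint W(x-y)\delta(x)\delta(y)\dd x\dd y .
\]
Following Lopes \cite{Lopes}, we show that the double integral is nonnegative. For $2<r<4$, rotation invariance and scaling give
\[
 W(z)=C_{n,r}\int_{\R^n}\bigl(\cos(\omega\cdot z)-1+\tfrac12(\omega\cdot z)^2\bigr)|\omega|^{-n-r}\dd\omega,\qquad C_{n,r}>0 .
\]
The double integral therefore equals $C_{n,r}\int|\hat\delta(\omega)|^2|\omega|^{-n-r}\dd\omega\ge0$. Nonnegativity for $r=4$ follows by letting the exponent increase to $4$ with $\delta$ fixed. Hence $f_1=f_2$.

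(iii) By (ii) we may assume $p>2$. Suppose that $f\ne f_c$ is stationary and write $\lambda=\lambda(f)$. By \eqref{eq:isolated} and Lemma~\ref{lem:gap}(ii), $\lambda\ge2$.

We first bound $D(f)$. Let $X\sim f$. From $\int x\cdot\nabla f=-n$ and $\Delta W=(n+p)|z|^p$ we get
\[
 n^2\le\int|\nabla\log f|^2f=-\int f\,\Delta\log f=\frac{2n}c\bigl((n+p)\E|X-X'|^p-n\lambda\bigr).
\]
This reads $D(f)\le2(1+p/n)\E|X-X'|^p$. H\"older's inequality between the exponents $2$ and $r$ gives $\E|X-X'|^p\le2^{2/p}D(f)^{1-2/p}$. Consequently
\begin{equation}\label{eq:Dbound}
 c+2\lambda=D(f)\le\bar c .
\end{equation}
This is a contradiction if $c\ge\bar c$.

Now let $n\ge C_0p^2\log p$, with $C_0$ large enough that $n\ge2p^2$. Since $c\ge c_\star\ge2^{r/2}$, \eqref{eq:Dbound} gives $D(f)\le2^{r/2+1}$ and $\lambda\le2^{p/2}(e^{1/4}-1)<2^{p/2}/e$. We may thus write
\[
 \lambda=2^{p/2}e^{-u},\qquad1<u<p/2 .
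\]
Couple stationary solutions $U\sim f$ and $\hat U\sim f_c$, with the notation of Lemma~\ref{lem:coupling} and $\xi=U-\hat U$. As $w$ is bounded away from zero, there is a time at which \eqref{eq:coupling} holds and $\dot w\ge-w$. At that time, $\frac12\E|a|^p|a-b|^2$ and $\frac12\E|b|^p|a-b|^2$ have sum at most $(\lambda+1)w$, and each is at least $w$. Hence
\begin{equation}\label{eq:both}
 \tfrac12\E|a|^p|a-b|^2\le\lambda w,\qquad\tfrac12\E|b|^p|a-b|^2\le\lambda w .
\end{equation}
By convexity, Cauchy--Schwarz and the first inequality,
\[
 2\lambda\le D(f)-D(f_c)\le r\,\E|a|^{r-1}|a-b|\le r\sqrt{2\lambda wD(f)} ,
\]
so that $w\ge e^{-u}/(2r^2)$.

The density $f_c$ is log-concave because $\lambda(f_c)\le0$, and it is radial by uniqueness. For a radial log-concave law of unit variance, the thin-shell estimate of \cite[Section 4]{Klartag} gives
\[
 \PP(|\hat U|^2<1-\e)\le C_1e^{-n\e^2/C_1},\qquad0<\e<1,
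\]
with $C_1$ absolute. Take $\e=u/(2p)<1/4$. By \eqref{eq:jensen}, $\|\xi\|_{L^4}\le2D(f)^{1/r}\le4$. If $C_0$ is a large enough absolute constant, then, since $u>1$ and $p>2$,
\[
 \E\bigl[|\xi|^2;\,|\hat U|^2<1-\e\bigr]\le16\sqrt{C_1}\,e^{-nu^2/(8C_1p^2)}\le\frac{e^{-u}}{4pr^2}\le\e w .
\]
It follows that $\E|\hat U|^2|\xi|^2\ge(1-2\e)w$. The second inequality in \eqref{eq:both} and \eqref{eq:gap2} now give
\[
 \lambda\ge(2-2\e)^{p/2}\ge2^{p/2}e^{-\e p}=2^{p/2}e^{-u/2}>\lambda,
\]
a contradiction.
\end{proof}

\section{Long-time behavior}\label{sec:long}

\begin{theorem}\label{thm:mf}
Let $n\ge1$ and $p>0$, and let $\nu_0\in\cP_{p+2}(\R^n)$ be centered with $s_0>0$. The maximal solution of \eqref{eq:MV} satisfies exactly one of the following.
\begin{enumerate}
\item[\textnormal{(C)}] \textnormal{(Consensus.)} $T_\star=\infty$ and $s_t\asymp t^{-2/p}$ as $t\to\infty$.
\item[\textnormal{(S)}] \textnormal{(Steady state.)} $c=c_\star$, $T_\star=\infty$, and $\nu_t$ converges exponentially fast in $\cW_2$ to a dilate of $g$ with positive variance.
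\item[\textnormal{(E)}] \textnormal{(Explosion.)} $c>c_\star$, $T_\star<\infty$, the shape converges to $f_c$ in $\cW_2$, and
\[
 s_t\sim\Bigl(\frac p2\bigl(c-D(f_c)\bigr)(T_\star-t)\Bigr)^{-2/p}\qquad\text{as }t\uparrow T_\star .
\]
\end{enumerate}
Moreover:
\begin{enumerate}
\item If $c=c_\star$, every dilate of $g$ is a steady state. If $c>c_\star$, then \textnormal{(E)} holds whenever \eqref{eq:basin} does. Thus all solutions reach consensus if and only if $c<c_\star$, and all are global if and only if $c\le c_\star$.
\item Under \eqref{eq:U}, every solution satisfies \textnormal{(C)}, \textnormal{(S)} or \textnormal{(E)} according as $c<c_\star$, $c=c_\star$ or $c>c_\star$.
\item If $p\le2$, then for every $c>0$ the shape converges to the unique stationary shape $f$. For $c<c_\star$ we have $s_t\sim(\frac p2(D(f)-c)t)^{-2/p}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:shape} and Proposition~\ref{prop:limit},
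\begin{equation}\label{eq:clock}
 \frac{\mathrm d}{\mathrm dt}s_t^{-p/2}=p\lambda_{\tau(t)},\qquad T_\star=\int_0^\infty s^{-p/2}\dd\tau ,
\end{equation}
and the set of limit points of $\lambda_\tau$ is the compact interval $\lambda(\Omega)$.

Suppose first that $\lambda(\Omega)\subset(0,\infty)$. Then $\lambda_\tau$ eventually lies between two positive constants. So $s$ is eventually decreasing, $T_\star=\infty$, and \eqref{eq:clock} gives (C).

Otherwise, Lemma~\ref{lem:sign}(i) shows that $c\ge c_\star$, and $f_c\in\Omega$. By \eqref{eq:isolated}, the interval $\lambda(\Omega)$ does not meet $(0,\gap(f_c))$. It therefore contains no positive number, and $\Omega=\{f_c\}$.

If $c>c_\star$, then $\lambda_\tau\to\lambda(f_c)<0$. The variance grows exponentially in $\tau$, so $T_\star<\infty$. Integrating \eqref{eq:clock} from $t$ to $T_\star$ gives (E).

If $c=c_\star$, then $\lambda_\tau\to0$. Couple $U$ with the stationary solution of law $g_\star$. By \eqref{eq:coupling}, $\dot w\le(\lambda_\tau-\gap(g_\star))w$, so $w$ decays exponentially. The moment bounds and Cauchy--Schwarz give
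\[
 2|\lambda_\tau|=|D(\tilde\nu_\tau)-D(g_\star)|\le C\sqrt w\qquad(\tau\ge1).
\]
Hence $\log s$ converges exponentially fast to a finite limit. The times $t$ and $\tau$ are then comparable, and (S) follows.

In (i), the steady states come from homogeneity, and the explosion criterion is Lemma~\ref{lem:sign}(ii). Parts (ii) and (iii) follow from Proposition~\ref{prop:stationary}, which makes $\Omega$ a single known point, together with \eqref{eq:clock}.
\end{proof}

\begin{remark}\label{rem:open}
We expect (ii) to hold without \eqref{eq:U}, but we have not proved this. The remaining range is
\[
 p>2,\qquad n<C_0p^2\log p,\qquad c_\star\le c<\bar c .
\]
There the question is purely static. A stationary shape $f\ne f_c$ would generate a self-similar solution with $s_t^{-p/2}=s_0^{-p/2}+p\lambda(f)t$, which reaches consensus. Conversely, the proof above shows that (C) requires such a shape. Condition \eqref{eq:U} can therefore be dropped exactly when \eqref{eq:stationary} has no unit-variance centered solution with $\lambda>0$ and $c\ge c_\star$. Theorem~\ref{thm:particle}, the three alternatives, and part (i) of Theorem~\ref{thm:mf} do not depend on this question.
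\end{remark}

\end{document}
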